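\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow{d}}

\begin{document}

\title[Spatial CLT via a time change]{The spatial CLT for the supercritical
Ornstein--Uhlenbeck superprocess via a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

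\begin{abstract}
We give a short proof of Mi\l{}o\'s's central limit theorem for the
supercritical Ornstein--Uhlenbeck superprocess with quadratic branching. It
covers slow, critical and fast growth, jointly with the fluctuations of the
total mass. In the two Gaussian cases the spatial fluctuation and the mass
fluctuation are, up to a negligible term, consecutive increments of one
continuous martingale, and hence of one Brownian motion. The law of large
numbers gives the lengths of the two time intervals. Only first and second
moments are needed, and the test function may be any function that is square
integrable for the invariant law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}

Fix $\sigma,\mu,\alpha,\beta>0$ and write $\circ$ for the scalar product of
$\R^d$. The Ornstein--Uhlenbeck semigroup $\{\T_t\}_{t\ge0}$ has generator and
invariant density
\[
L=\tfrac12\sigma^2\Delta-\mu x\circ\nabla,\qquad
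\varphi(x)=\Big(\frac{\mu}{\pi\sigma^2}\Big)^{d/2}
\exp\Big(-\frac{\mu}{\sigma^2}\|x\|^2\Big).
\]
The superprocess with this motion and with branching mechanism
$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2$ is the Markov process
$\{X_t\}_{t\ge0}$ on the finite measures on $\R^d$ defined as follows. Put
$\ip gm:=\int g\dd m$ and $|m|:=\ip1m$. For every initial measure $m$ and every
bounded Borel $g\ge0$,
\begin{equation}\label{eq:laplace}
\E_m e^{-\ip g{X_t}}=e^{-\ip{u_g(\cdot,t)}m},
\end{equation}
where $u_g$ is the unique non-negative solution of
\begin{equation}\label{eq:u}
u_g(\cdot,t)=e^{\alpha t}\T_tg
-\beta\int_0^te^{\alpha s}\T_s\big[u_g(\cdot,t-s)^2\big]\dd s .
\end{equation}
Since $\psi$ is quadratic, $X$ has a version whose paths are continuous in the
weak topology; see \cite{Fi} and \cite[Section II.5]{Pe}. We work with this
version.

\subsection{Results}

On survival the mass $|X_t|$ grows like $e^{\alpha t}$ and is asymptotically
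spread according to $\varphi$ \cite{EW}. Mi\l{}o\'s
\cite[Theorems 3, 4 and 6]{Mi} found the size and the limit law of the deviation
$\ip f{X_t}-|X_t|\ip f\varphi$, for continuous $f$ of polynomial growth. We
reprove his three theorems, for all $f\in L^2(\varphi)$. The branching that
takes place $v$ units of time before $t$ contributes a variance of order
$e^{\alpha t}e^{(\alpha-2\mu)v}$ to the deviation, which explains the three
cases.
\begin{description}
\item[Slow growth, $\alpha<2\mu$] The recent past dominates. The norming is
$|X_t|^{1/2}$ and the limit is Gaussian (Theorem \ref{thm:slow}).
\item[Critical growth, $\alpha=2\mu$] All times contribute equally. The norming
is $t^{1/2}|X_t|^{1/2}$ and the limit is Gaussian (Theorem \ref{thm:critical}).
\item[Fast growth, $\alpha>2\mu$] Early times dominate. The norming is
$e^{(\alpha-\mu)t}$ and the deviation converges in $L^2$ to the limit of a
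martingale (Theorem \ref{thm:fast}).
\end{description}
Each theorem also says that the fluctuation of the total mass is asymptotically
Gaussian and independent of the spatial one.

\subsection{Comments}

The proof in \cite{Mi} transfers the particle system argument of \cite{AM} to
$X$ through the backbone decomposition, and uses moments up to order four. Ren,
Song and Zhang \cite{RSZ1} extended the result to mechanisms with a second
moment, again through the backbone. Their later paper \cite{RSZ2} treats general
motions and contains the simplest earlier proof known to us. It conditions on an
intermediate time, expresses the characteristic function through excursion
measures, and bounds the remainder after the quadratic term. It rests on
pointwise estimates of the semigroup and of the variance. Yang \cite{Y1} treats
non-local branching by a L\'evy--Khintchine formula and a stochastic integral
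representation, under a uniform ergodicity assumption that the
Ornstein--Uhlenbeck motion does not satisfy. For stable limits see \cite{RSSZ},
and for recent results on particle systems see \cite{DH}.

Our proof rests on two observations. First, both fluctuations can be placed on a
single continuous martingale, one before time $t$ and the other after it. A time
change then yields normality and independence together, with no decomposition of
$X$, no characteristic functions and no Lindeberg or Lyapunov condition. Second,
from time $1$ on the mean of $e^{-\alpha t}X_t$ is at most a constant times
$\varphi$. So the spectral gap in $L^2(\varphi)$ replaces all pointwise
estimates, and the slow and the critical case each reduce to one use of
dominated convergence. Besides path continuity and elementary martingale theory,
we quote only the Hermite eigenbasis of $\T_t$ and the Dambis--Dubins--Schwarz
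theorem.

The tools are not new. The martingale of Fact \ref{fact:mart} is the one in the
Green function representation \cite[Section II.5]{Pe}, which was used for laws
of large numbers in \cite{LRS,Y1}. Martingale central limit theorems were
applied to multitype branching processes in \cite{AK,Ja}, and to a martingale
associated with occupation times of superprocesses in \cite{Y2}. Deriving limit
laws and independence from the Brownian motion of a time change is a classical
method \cite[Chapter XIII]{RY}; Hong \cite{Ho} used such a time change for local
times of super-Brownian motion. Cutting at an intermediate time is already in
\cite{AM,Mi}. The Hermite expansion and the $L^2$ convergence in the fast case
are as in \cite{RSZ1}.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:results}
states the theorems. Section \ref{sec:tools} contains the common part of the
proofs, which are completed in Sections \ref{sec:slow}--\ref{sec:critical}. The
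Appendix deals with the total mass.

\section{Preliminaries and notation}\label{sec:notation}

Throughout, $X$ starts from a non-zero, finite, compactly supported measure
$\nu$. We write $\PP,\E$ for $\PP_\nu,\E_\nu$, and $\{\F_t\}$ for the usual
augmentation of the filtration of $X$. The quadratic variation of a continuous
martingale $M$ is $[M]$. The constant implied by $\lesssim$ depends only on
$d,\sigma,\mu,\alpha,\beta$ and $\nu$.

Test functions are Borel, and $\|\cdot\|_p$ is the norm of $L^p(\varphi)$. The
space $L^2(\varphi)$ contains all continuous functions of polynomial growth. For
$f\in L^2(\varphi)$ put
\[
\tilde f:=f-\ip f\varphi,\qquad
b_f:=\frac{2\mu}{\sigma^2}\int_{\R^d}xf(x)\varphi(x)\dd x,\qquad
\ell_f(x):=b_f\circ x .
\]
Thus $\ell_f$ is the orthogonal projection of $f$ on the linear functions.
Integration by parts shows that $b_f$ is the vector $\ip{\grad f}\varphi$ of
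\cite{Mi}, the gradient being taken in the sense of distributions. Finally, let
\[
Y_t(g):=e^{-\alpha t}\ip g{X_t},\qquad V_t:=Y_t(1),\qquad
\Ext:=\Big\{\lim_{t\to\infty}|X_t|=0\Big\}.
\]

\begin{fact}\label{fact:V}
$V$ is a continuous martingale and converges a.s.\ and in $L^2$ to a limit
$V_\infty$. Up to a null set $\Ext=\{V_\infty=0\}$, and
$\PP(\Ext)=e^{-\alpha|\nu|/\beta}<1$.
\end{fact}

This well-known fact is proved in the Appendix. We set
$\tilde\PP:=\PP(\,\cdot\mid\Ext^c)$, and denote by $\tilde V_\infty$ a variable
with the $\tilde\PP$-law of $V_\infty$.

\section{Results}\label{sec:results}

All limits are taken as $t\to\infty$.

\subsection{Slow growth $\alpha<2\mu$}

In this case define
\begin{equation}\label{eq:sigmaSlow}
\sigma_f^2:=2\beta\int_0^\infty e^{\alpha v}\|\T_v\tilde f\|_2^2\dd v .
\end{equation}

\begin{thm}\label{thm:slow}
If $\alpha<2\mu$ and $f\in L^2(\varphi)$, then $\sigma_f^2<\infty$ and, under
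$\tilde\PP$,
\[
\left(e^{-\alpha t}|X_t|,\ \frac{|X_t|-e^{\alpha t}V_\infty}{\sqrt{|X_t|}},\
\frac{\ip f{X_t}-|X_t|\ip f\varphi}{\sqrt{|X_t|}}\right)
\tod(\tilde V_\infty,G_1,G_2),
\]
where $\tilde V_\infty$, $G_1\sim\NN(0,2\beta/\alpha)$ and
$G_2\sim\NN(0,\sigma_f^2)$ are independent.
\end{thm}

\subsection{Critical growth $\alpha=2\mu$}

In this case the variance is the finite number
\begin{equation}\label{eq:sigmaCritical}
\sigma_f^2:=2\beta\|\ell_f\|_2^2
=2\beta\int_{\R^d}(x\circ b_f)^2\varphi(x)\dd x .
\end{equation}

\begin{thm}\label{thm:critical}
If $\alpha=2\mu$ and $f\in L^2(\varphi)$, then, under $\tilde\PP$,
\[
\left(e^{-\alpha t}|X_t|,\ \frac{|X_t|-e^{\alpha t}V_\infty}{\sqrt{|X_t|}},\
\frac{\ip f{X_t}-|X_t|\ip f\varphi}{t^{1/2}\sqrt{|X_t|}}\right)
\tod(\tilde V_\infty,G_1,G_2),
\]
where $\tilde V_\infty$, $G_1\sim\NN(0,2\beta/\alpha)$ and
$G_2\sim\NN(0,\sigma_f^2)$ are independent.
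\end{thm}

\subsection{Fast growth $\alpha>2\mu$}

Let $H_t:=e^{-(\alpha-\mu)t}\int_{\R^d}x\,X_t(\mathrm{d}x)$.

\begin{fact}\label{fact:H}
If $\alpha>2\mu$, then $\{H_t\}_{t\ge1}$ is a martingale bounded in $L^2$.
\end{fact}

Denote its limit by $H_\infty$, and let $(\tilde V_\infty,\tilde H_\infty)$ have
the $\tilde\PP$-law of $(V_\infty,H_\infty)$.

\begin{thm}\label{thm:fast}
If $\alpha>2\mu$ and $f\in L^2(\varphi)$, then, under $\tilde\PP$,
\begin{equation}\label{eq:fastLaw}
\left(e^{-\alpha t}|X_t|,\ \frac{|X_t|-e^{\alpha t}V_\infty}{\sqrt{|X_t|}},\
\frac{\ip f{X_t}-|X_t|\ip f\varphi}{e^{(\alpha-\mu)t}}\right)
\tod(\tilde V_\infty,G_1,b_f\circ\tilde H_\infty),
\end{equation}
where $G_1\sim\NN(0,2\beta/\alpha)$ is independent of
$(\tilde V_\infty,\tilde H_\infty)$. In addition,
\begin{equation}\label{eq:fastL2}
\left(e^{-\alpha t}|X_t|,\
\frac{\ip f{X_t}-|X_t|\ip f\varphi}{e^{(\alpha-\mu)t}}\right)
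\to(V_\infty,b_f\circ H_\infty)
\end{equation}
in $L^2(\PP)$, and hence in probability.
\end{thm}

\subsection{Discussion and remarks}

\begin{rem}
The variances printed in \cite[(3.1), (3.2)]{Mi} are $\beta/\alpha$ times
\eqref{eq:sigmaSlow} and \eqref{eq:sigmaCritical}; the last two terms of
\cite[(3.1)]{Mi} cancel by Fubini's theorem. The factor $\beta/\alpha$ is an
error, as was pointed out in \cite[Section 1.3]{RSZ1}. We prove the theorems
with the corrected constants given there.
\end{rem}

\begin{rem}
The test functions in \cite{Mi,RSZ1} are continuous and of polynomial growth,
and those in \cite{RSZ2} belong to $L^2(\varphi)\cap L^4(\varphi)$. Here
$L^2(\varphi)$ suffices. On the other hand, the time change needs continuous
paths, so our argument does not cover the branching mechanisms with jumps
allowed in \cite{RSZ1,RSZ2}.
\end{rem}

\section{Proof preliminaries}\label{sec:tools}

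\subsection{Ornstein--Uhlenbeck semigroup properties}

The space $L^2(\varphi)$ has an orthonormal basis of Hermite polynomials, and
$\T_t$ multiplies those of degree $k$ by $e^{-k\mu t}$
\cite[Section 2.7.1]{BGL}. Hence $\T_t$ is a contraction of $L^2(\varphi)$, and
for $f\in L^2(\varphi)$
\begin{equation}\label{eq:gap}
\|\T_t\tilde f\|_2\le e^{-\mu t}\|f\|_2,\qquad
\T_t\ell_f=e^{-\mu t}\ell_f,\qquad
\|\T_t(\tilde f-\ell_f)\|_2\le e^{-2\mu t}\|f\|_2 .
\end{equation}
The kernel $p(x,y)$ of $\T_1$ is Gaussian, hence bounded, and by reversibility
$p(x,y)=\varphi(y)p(y,x)/\varphi(x)$. So $p(x,y)\lesssim\varphi(y)$ for $x$ in
the compact support of $\nu$. As $\varphi$ is invariant, it follows that
\begin{equation}\label{eq:dom}
\ip{\T_tg}\nu\lesssim\ip{\T_{t-1}g}\varphi=\|g\|_1,\qquad g\ge0,\quad t\ge1 .
\end{equation}

\subsection{Moments and martingales}

Let $g\ge0$ be bounded. By \eqref{eq:u},
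$0\le u_{\theta g}(\cdot,t)\le\theta e^{\alpha t}\sup g$. Substituting this into
\eqref{eq:u}, and then substituting the result, gives, as $\theta\downarrow0$,
\[
u_{\theta g}(\cdot,t)=\theta e^{\alpha t}\T_tg
-\beta\theta^2e^{2\alpha t}\int_0^te^{-\alpha s}\T_s\big[(\T_{t-s}g)^2\big]\dd s
+O(\theta^3)
\]
uniformly in space. By \eqref{eq:laplace} we obtain the classical formulas
\begin{equation}\label{eq:moments}
\E_mY_t(g)=\ip{\T_tg}m,\qquad
\Var_mY_t(g)=2\beta\int_0^te^{-\alpha s}
\big\langle\T_s\big[(\T_{t-s}g)^2\big],m\big\rangle\dd s .
\end{equation}
They extend to bounded $g$ of any sign by linearity and polarization. The first
also extends to all $g\ge0$ by monotone convergence.

\begin{fact}\label{fact:mart}
Let $t\ge1$. For $g\in L^1(\varphi)$ and $g\in L^2(\varphi)$ respectively,
\begin{equation}\label{eq:bounds}
\E|Y_t(g)|\lesssim\|g\|_1,\qquad \E Y_t(g)^2\lesssim\|g\|_2^2 .
\end{equation}
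If $g\in L^2(\varphi)$, then $M_s:=Y_s(\T_{t-s}g)$, $s\in[1,t]$, is a square
integrable martingale. It has a continuous modification, for which
\begin{equation}\label{eq:bracket}
\mathrm{d}[M]_s=2\beta e^{-\alpha s}\,Y_s\big((\T_{t-s}g)^2\big)\dd s .
\end{equation}
If $g$ is bounded and continuous, then $M$ itself is a continuous martingale on
$[0,t]$.
\end{fact}

\begin{proof}
The first bound follows from \eqref{eq:moments} and \eqref{eq:dom}. For bounded
$g$, \eqref{eq:moments} and Jensen's inequality give
$\E Y_t(g)^2\le(|\nu|+2\beta/\alpha)\ip{\T_t(g^2)}\nu$, so \eqref{eq:dom} yields
the second bound. It extends to $L^2(\varphi)$ by truncation and Fatou's lemma.

Let $g$ be bounded and continuous, and let $A_s$ be the integral over $[0,s]$ of
the right-hand side of \eqref{eq:bracket}. The Markov property and
\eqref{eq:moments} give $\E(M_t\mid\F_s)=M_s$ and
\[
\E(M_t^2\mid\F_s)-M_s^2
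=2\beta\int_s^te^{-\alpha v}\,Y_s\Big(\T_{v-s}\big[(\T_{t-v}g)^2\big]\Big)\dd v
=\E(A_t-A_s\mid\F_s).
\]
So $M$ and $M^2-A$ are martingales on $[0,t]$. The function
$(s,x)\mapsto\T_{t-s}g(x)$ is bounded and jointly continuous and $X$ is weakly
continuous, so $M$ is continuous. Therefore $[M]=A$.

For $g\in L^2(\varphi)$ take bounded continuous $g_n\to g$ in $L^2(\varphi)$. By
\eqref{eq:bounds}, for $s\in[1,t]$ the corresponding $M^n_s$ converge to $M_s$
in $L^2(\PP)$, and $A^n_s-A^n_1$ converge in $L^1(\PP)$ to the integral over
$[1,s]$ of the right-hand side of \eqref{eq:bracket}. Both martingale properties
pass to the limit, and Doob's inequality provides the continuous modification.
\end{proof}

From now on $M$ denotes this modification. Since
$\E M_t^2=\E M_1^2+\E([M]_t-[M]_1)$, Fact \ref{fact:mart} gives
\begin{equation}\label{eq:L2}
\E Y_t(g)^2\lesssim\|\T_{t-1}g\|_2^2+\int_1^te^{-\alpha s}\|\T_{t-s}g\|_2^2\dd s,
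\qquad g\in L^2(\varphi),\quad t\ge1 .
\end{equation}

\subsection{Law of large numbers}

\begin{fact}\label{fact:lln}
If $g_t\to g$ in $L^1(\varphi)$, then $Y_t(g_t)\to\ip g\varphi V_\infty$ in
$L^1(\PP)$.
\end{fact}

\begin{proof}
Let $h$ be bounded. By \eqref{eq:L2} and \eqref{eq:gap},
$\E Y_t(\tilde h)^2\lesssim te^{-\min(\alpha,2\mu)t}\|h\|_2^2\to0$. Hence
$Y_t(h)=\ip h\varphi V_t+Y_t(\tilde h)\to\ip h\varphi V_\infty$ in $L^2(\PP)$.
The first bound in \eqref{eq:bounds} now gives
\[
\limsup_{t\to\infty}\E\big|Y_t(g_t)-\ip g\varphi V_\infty\big|\lesssim\|g-h\|_1 ,
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Time change}

We use the Dambis--Dubins--Schwarz theorem in the following form
\cite[Theorem 18.4]{Ka}, \cite[Theorem V.1.7]{RY}. \emph{If $\{N_s\}_{s\ge r}$
is a continuous $\{\F_s\}$-martingale with $N_r=0$, then on an extension of the
probability space there is a standard Brownian motion $B$, independent of
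$\F_r$, such that $N_s=B([N]_s)$ for all $s\ge r$.} The independence holds
because $B$ is a Brownian motion for the time-changed filtration, whose initial
$\sigma$-field contains $\F_r$.

Define $r=r(t)$ by $e^{\mu r}=t^{1/4}$. Then $r\to\infty$, and we consider only
$t$ so large that $1\le r\le t$.

\begin{lem}\label{lem:main}
Let $g_t\in L^2(\varphi)$ and $a\ge0$ be such that
\begin{enumerate}
\item[(A)] $\|\T_{t-r}g_t\|_2\to0$;
\item[(B)] $\displaystyle\tau_t:=2\beta\int_r^te^{-\alpha s}\,
Y_s\big((\T_{t-s}g_t)^2\big)\dd s\to aV_\infty$ in probability.
\end{enumerate}
Then for every $\F_\infty$-measurable random vector $\xi$, under $\tilde\PP$,
\[
\left(\xi,\ V_t,\ \frac{|X_t|-e^{\alpha t}V_\infty}{\sqrt{|X_t|}},\
\frac{Y_t(g_t)}{\sqrt{V_t}}\right)\tod(\xi,V_\infty,G_1,G_2),
\]
where $(\xi,V_\infty)$, $G_1\sim\NN(0,2\beta/\alpha)$ and $G_2\sim\NN(0,a)$ are
independent.
\end{lem}

\begin{proof}
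Fix $t$ and let $M$ be the martingale of Fact \ref{fact:mart} for $g=g_t$. We
follow $M$ from time $r$ to time $t$, and the total mass afterwards:
\[
N_s:=M_{s\wedge t}-M_r+e^{\alpha t/2}(V_t-V_{s\vee t}),\qquad s\ge r .
\]
This is a continuous martingale with $N_r=0$. By \eqref{eq:bracket}, applied to
$g_t$ and to the constant $1$,
\[
[N]_t=\tau_t,\qquad
\rho_t:=[N]_\infty-[N]_t=2\beta\int_0^\infty e^{-\alpha v}V_{t+v}\dd v .
\]
Let $B^t$ be the Brownian motion of $N$. Then
\begin{equation}\label{eq:embedding}
Y_t(g_t)=M_r+B^t(\tau_t),\qquad
e^{\alpha t/2}(V_t-V_\infty)=B^t(\tau_t+\rho_t)-B^t(\tau_t).
\end{equation}
Put $c:=2\beta/\alpha$. By (A) with \eqref{eq:bounds}, by (B), and by Fact
\ref{fact:V},
\begin{equation}\label{eq:clocks}
(M_r,\tau_t,\rho_t,V_t)\to(0,aV_\infty,cV_\infty,V_\infty)
\end{equation}
in probability under $\PP$, hence also under $\tilde\PP$.

Let $\zeta$ be a bounded $\F_\infty$-measurable variable, and $\Phi$ a bounded
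continuous function on $C[0,\infty)$ with the topology of locally uniform
convergence. Since $B^t$ is independent of $\F_r$ and $r\to\infty$,
\[
\big|\E[\zeta\,\Phi(B^t)]-\E\zeta\;\E\Phi(B^t)\big|
\le\sup|\Phi|\;\E\big|\zeta-\E(\zeta\mid\F_r)\big|\to0 .
\]
Take $\zeta=1_{\Ext^c}\,k(\xi,V_\infty)$ with $k$ bounded and continuous. This
shows that $(\xi,V_\infty,B^t)\tod(\xi,V_\infty,B)$ under $\tilde\PP$, where $B$
is a standard Brownian motion independent of $(\xi,V_\infty)$.

By Slutsky's lemma this convergence holds jointly with \eqref{eq:clocks}. The
evaluation map $(w,s)\mapsto w(s)$ is continuous on
$C[0,\infty)\times[0,\infty)$, and $V_\infty>0$ $\tilde\PP$-a.s. The third entry
of the vector in the statement equals $e^{\alpha t/2}(V_t-V_\infty)/\sqrt{V_t}$.
So by \eqref{eq:embedding} that vector converges in law to
\[
\left(\xi,\ V_\infty,\
\frac{B\big((a+c)V_\infty\big)-B(aV_\infty)}{\sqrt{V_\infty}},\
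\frac{B(aV_\infty)}{\sqrt{V_\infty}}\right).
\]
Given $(\xi,V_\infty)$, the last two entries are independent centered Gaussian
variables with the deterministic variances $c$ and $a$.
\end{proof}

\section{Proof of Theorem \ref{thm:slow}}\label{sec:slow}

Put $h_v:=e^{\alpha v}(\T_v\tilde f)^2$. By \eqref{eq:gap},
\begin{equation}\label{eq:h}
\|h_v\|_1\le e^{(\alpha-2\mu)v}\|f\|_2^2 ,
\end{equation}
so $\sigma_f^2=2\beta\int_0^\infty\|h_v\|_1\dd v<\infty$. We apply Lemma
\ref{lem:main} with $g_t:=e^{\alpha t/2}\tilde f$ and $a=\sigma_f^2$. Then
$Y_t(g_t)/\sqrt{V_t}=\ip{\tilde f}{X_t}/\sqrt{|X_t|}$ is the third entry in the
theorem, and it remains to check (A) and (B).

Condition (A) holds because
$\|\T_{t-r}g_t\|_2\le t^{1/4}e^{-(\mu-\alpha/2)t}\|f\|_2$. For (B), the
substitution $v=t-s$ gives $\tau_t=2\beta\int_0^{t-r}Y_{t-v}(h_v)\dd v$, whence
\[
\E|\tau_t-\sigma_f^2V_\infty|\le2\beta\int_0^\infty
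\E\big|1_{\{v\le t-r\}}Y_{t-v}(h_v)-\|h_v\|_1V_\infty\big|\dd v .
\]
For each $v$ the integrand tends to $0$ by Fact \ref{fact:lln}. It is
$\lesssim\|h_v\|_1$ by \eqref{eq:bounds}, since $t-v\ge r\ge1$ wherever the
indicator is non-zero. Dominated convergence gives (B). \qed

\section{Proof of Theorem \ref{thm:fast}}\label{sec:fast}

We begin with Fact \ref{fact:H}. The $j$-th coordinate of $H_t$ is
$H_t^j=e^{\mu t}Y_t(x_j)$, and $\T_vx_j=e^{-\mu v}x_j$. The martingale of Fact
\ref{fact:mart} for $g=x_j$ is therefore $M_s=e^{-\mu t}H^j_s$. So $H$ is a
martingale, and by \eqref{eq:L2}
\[
\E(H_t^j)^2\lesssim1+\int_1^\infty e^{-(\alpha-2\mu)s}\dd s<\infty .
\]
This proves Fact \ref{fact:H}. Next,
\[
e^{-(\alpha-\mu)t}\ip{\tilde f}{X_t}=b_f\circ H_t+e^{\mu t}Y_t(\tilde f-\ell_f).
\]
By \eqref{eq:L2} and the last bound in \eqref{eq:gap}, the second moment of the
last term is
\[
\lesssim te^{(2\mu-\min(\alpha,4\mu))t}\|f\|_2^2\to0 .
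\]
Together with Facts \ref{fact:V} and \ref{fact:H} this gives \eqref{eq:fastL2}.
Now \eqref{eq:fastLaw} follows from Slutsky's lemma and Lemma \ref{lem:main}
with $g_t=0$, $a=0$ and $\xi=H_\infty$. \qed

\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

We apply Lemma \ref{lem:main} with $g_t:=t^{-1/2}e^{\alpha t/2}\tilde f$ and
$a=2\beta\|\ell_f\|_2^2$. Again $Y_t(g_t)/\sqrt{V_t}$ is the third entry in the
theorem. Condition (A) holds because $\|\T_{t-r}g_t\|_2\le t^{-1/4}\|f\|_2$.

Let $h_v$ be as in Section \ref{sec:slow}; now $h_v=(e^{\mu v}\T_v\tilde f)^2$.
By \eqref{eq:gap}, $e^{\mu v}\T_v\tilde f\to\ell_f$ in $L^2(\varphi)$, so
$h_v\to\ell_f^2$ in $L^1(\varphi)$ as $v\to\infty$. We have
$\tau_t=2\beta t^{-1}\int_0^{t-r}Y_{t-v}(h_v)\dd v$, and the substitution $v=zt$
gives
\[
\E|\tau_t-aV_\infty|\le2\beta\int_0^1
\E\big|1_{\{zt\le t-r\}}Y_{(1-z)t}(h_{zt})-\|\ell_f\|_2^2V_\infty\big|\dd z .
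\]
For each $z\in(0,1)$ the integrand tends to $0$ by Fact \ref{fact:lln}, since
$r/t\to0$. It is $\lesssim\|f\|_2^2$ by \eqref{eq:bounds} and \eqref{eq:h}.
Dominated convergence gives (B). \qed

\section*{Appendix}

\begin{proof}[Proof of Fact \ref{fact:V}]
Fact \ref{fact:mart} with $g=1$ shows that $V$ is a continuous martingale
bounded in $L^2$, so it converges. For a constant $g=\theta>0$, equation
\eqref{eq:u} becomes $u'=\alpha u-\beta u^2$, $u(0)=\theta$, whose solution
satisfies $1/u(t)=\frac\beta\alpha(1-e^{-\alpha t})+e^{-\alpha t}/\theta$.
Taking $\theta=\lambda e^{-\alpha t}$ in \eqref{eq:laplace} we get
\[
\E e^{-\lambda V_t}
=\exp\left(-\frac{|\nu|}{\frac\beta\alpha(1-e^{-\alpha t})+\frac1\lambda}\right).
\]
Letting $t\to\infty$ and then $\lambda\to\infty$ gives
$\PP(V_\infty=0)=e^{-\alpha|\nu|/\beta}$. A continuous non-negative martingale
stays at $0$ once it gets there, so the opposite order of limits gives the same
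value for $\PP(V_t=0\text{ for some }t)$. Up to null sets,
\[
\{V_t=0\text{ for some }t\}\subset\Ext\subset\{V_\infty=0\},
\]
and therefore the three events coincide almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Adamczak and P. Mi\l{}o\'s, CLT for Ornstein--Uhlenbeck
branching particle system, \emph{Electron. J. Probab.} 20 (2015), no. 42.

\bibitem{AK} S. Asmussen and N. Keiding, Martingale central limit theorems and
asymptotic estimation theory for multitype branching processes, \emph{Adv. Appl.
Probab.} 10 (1978), 109--129.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

\bibitem{DH} C. B. C. Dean and E. Horton, Functional central limit theorems for
non-local branching Markov processes, arXiv:2502.19382.

\bibitem{EW} J. Engl\"ander and A. Winter, Law of large numbers for a class of
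superdiffusions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006),
171--185.

\bibitem{Fi} P. J. Fitzsimmons, Construction and regularity of measure-valued
Markov branching processes, \emph{Israel J. Math.} 64 (1988), 337--361.

\bibitem{Ho} J. Hong, Local behavior of local times of super Brownian motion,
arXiv:1706.02759.

\bibitem{Ja} S. Janson, Functional limit theorems for multitype branching
processes and generalized P\'olya urns, \emph{Stochastic Process. Appl.} 110
(2004), 177--245.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{LRS} R.-L. Liu, Y.-X. Ren and R. Song, Strong law of large numbers for
a class of superdiffusions, \emph{Acta Appl. Math.} 123 (2013), 73--97.

\bibitem{Mi} P. Mi\l{}o\'s, Spatial CLT for the supercritical
Ornstein--Uhlenbeck superprocess, arXiv:1203.6661 (2012).

\bibitem{Pe} E. Perkins, Dawson--Watanabe superprocesses and measure-valued
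diffusions, in \emph{Lectures on Probability Theory and Statistics (Saint-Flour,
1999)}, Lecture Notes in Math. 1781, Springer, 2002.

\bibitem{RSSZ} Y.-X. Ren, R. Song, Z. Sun and J. Zhao, Stable central limit
theorems for super Ornstein--Uhlenbeck processes, \emph{Electron. J. Probab.} 24
(2019), no. 141.

\bibitem{RSZ1} Y.-X. Ren, R. Song and R. Zhang, Central limit theorems for super
Ornstein--Uhlenbeck processes, \emph{Acta Appl. Math.} 130 (2014), 9--49;
arXiv:1302.1254.

\bibitem{RSZ2} Y.-X. Ren, R. Song and R. Zhang, Central limit theorems for
supercritical superprocesses, \emph{Stochastic Process. Appl.} 125 (2015),
428--457; arXiv:1310.5410.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{Y1} T. Yang, Fluctuations of the linear functionals for supercritical
non-local branching superprocesses, arXiv:2503.17929.

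\bibitem{Y2} T. Yang, Functional limit theorems for weighted occupation times of
supercritical superprocesses, arXiv:2610.12503.

\end{thebibliography}

\end{document}
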